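\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{A Sum Rule for the Phases in Charmonium Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We re-examine the universal large phase between the gluonic and one-photon
amplitudes, one of two inputs proposed for resolving the
$J/\psi(\psi')\to\rho\pi$ puzzle. Unitarity and time reversal invariance
require the sines of the phases, summed over all final states with positive
weights, to vanish for every quark vector current. Applied to the flavor
singlet current, this forbids a phase common to all channels other than
$0^\circ$ or $180^\circ$, whatever the decay mechanism. The corresponding
cosine sum is found to be $-0.187\,\alpha_s^{3/2}$ at leading order in QCD.
We also give a sharp bound on how much of the decay rate can share a large
phase. The interference bias in the measured hadronic width of $\psi(2S)$,
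previously bounded by 4\% and estimated at 0.9\%, is shown to be at most
0.15\%. Consequences for the hadronic excess and for a glueball near
$\psi(2S)$ are discussed.
\end{abstract}

The $J/\psi(\psi')\to\rho\pi$ puzzle is still open, and recent accounts of it
can be found in Ref.~\cite{REF1}. Tuan~\cite{REF2}, following
Suzuki~\cite{REF3}, based a possible resolution on two inputs. One is a
universal phase near $90^\circ$ between the gluonic and one-photon amplitudes
of two-body decays, and the other is an excess in the hadronic width of
$\psi(2S)$. G\'erard and Weyers~\cite{REF4} had inferred a $90^\circ$ phase in
{\em every} channel from the orthogonality of the three-gluon and one-photon
states. Rosner's objection to their argument is recorded in Ref.~\cite{REF2},
where the matter is left undecided. Wang, Yuan and Mo~\cite{REF5} later gave
the phase a definite sign, $-90^\circ$. BESIII tested it outside the two-body
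modes and found $(84.9\pm3.6)^\circ$ or $(-84.7\pm3.1)^\circ$ for
$2(\pi^+\pi^-)\pi^0$~\cite{REF6}, but has now reported about $150^\circ$ for
$K^{*0}\bar K^0$, which is $4.8\sigma$ from $90^\circ$~\cite{REF7}. Such a
measurement does not tell us whether the bulk of the phases cluster about a
common value, or what law they obey instead. The work closest to ours is that
of the KEDR Collaboration~\cite{REF8}. They wrote down the sums over channels
of the sine and cosine of the phase that enter the total cross section, but
had to assume uncorrelated phases in order to treat these sums as small.

We show that the sums are fixed by theory. Let $f$ be a fully specified
hadronic final state (particles, momenta and helicities), and let $G_f$ be the
strong decay amplitude of a narrow vector quarkonium into $f$. Let $C_f$ be the
nonresonant amplitude for a current $J=\sum_q x_q\,\bar q\gamma^\mu q$, with
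real $x_q$, to create $f$ at the same energy. Sums over $f$ include phase
space. We normalize so that $\|G\|^2=\sum_f|G_f|^2$ is the strong width
$\Gamma_s$, and so that $\|C\|^2$ is the usual ratio $R$ when $J$ is the
electromagnetic current. Put
\begin{equation}
\theta_f=\arg\frac{G_f}{C_f},\qquad
w_f=\frac{|C_f|\,|G_f|}{\|C\|\,\|G\|},\qquad
\kappa=\sum_f w_f\,e^{i\theta_f}=\frac{C^\dagger G}{\|C\|\,\|G\|}.
\end{equation}
There are four results.

(1) For every such current $\kappa$ is {\em real}, that is,
\begin{equation}
\sum_f w_f\sin\theta_f=0 .
\label{sine}
\end{equation}
This does not rest on perturbation theory or flavor symmetry. A phase common
to all final states can therefore only be $0^\circ$ or $180^\circ$.

(2) For $J/\psi$ and the flavor singlet current
$J_0=\bar u\gamma^\mu u+\bar d\gamma^\mu d+\bar s\gamma^\mu s$, at leading
order in $\alpha_s$ and in the quark velocity,
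\begin{equation}
\sum_f w_f\cos\theta_f=\kappa_0=-0.187\,\alpha_s^{3/2}.
\label{cosine}
\end{equation}

(3) Let a set $U$ of final states carry fractions $p_G$ of $\|G\|^2$ and $p_C$
of $\|C\|^2$, and put $Z_U=\sum_{f\in U}w_fe^{i\theta_f}$. Then
\begin{equation}
|Z_U-\kappa|\le\sqrt{(1-p_G)(1-p_C)}\,.
\label{bound}
\end{equation}
For a given current, unitarity and time reversal put no further restriction on
the amplitudes in $U$.

(4) The hadronic width read off from an inclusive $e^+e^-$ scan differs from
the true one by at most $1.5\times10^{-3}$ of the total width for $\psi(2S)$,
and $4\times10^{-4}$ for $J/\psi$, whatever the individual phases are.

The algebra behind result (1) is the multichannel form of Watson's theorem. It
is familiar from the reality of Fano's asymmetry parameter and from the CPT sum
rule for rate asymmetries~\cite{REF9}. To our knowledge it has not been brought
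to bear on the quarkonium phases. We work in QCD, with the photon for now only
a probe, in the $1^{--}$ sector at energies $E$ near the mass $M$. For
$\psi(2S)$ the states $f$ include $J/\psi\,\pi\pi$ and the other hadronic
cascades. In a basis of time reversal invariant states the $S$ matrix is
unitary and symmetric. Since time reversal exchanges in and out states, the
amplitudes $F_f=\langle f,{\rm out}|J|0\rangle$ obey $F=SF^*$. An isolated
resonance is a simple pole with a factorized residue, so that
\begin{equation}
S=S_0-\frac{i\,GG^T}{D},\qquad F=C+\frac{h\,G}{D},\qquad
D=E-M+\frac i2\Gamma_s ,
\label{pole}
\end{equation}
where $h$ is the coupling of the resonance to $J$. We first take $S_0$, $C$,
$G$ and $h$ to be constant across the resonance. Then $S_0$ is symmetric and
unitary, being the value of $S$ far from the pole. The functions $1$, $1/D$ and
$1/D^*$ are linearly independent, and
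\begin{equation}
\frac{\Gamma_s}{|D|^2}=i\left(\frac1D-\frac1{D^*}\right).
\label{id}
\end{equation}
In $SS^*=1$ the coefficient of $1/D^*$ is
$i\,[S_0G^*-(G^\dagger G/\Gamma_s)\,G]\,G^\dagger$, and it must vanish. Taking
norms gives $G^\dagger G=\Gamma_s$, and hence $S_0G^*=G$. Using
Eq.~(\ref{id}) once more,
\begin{equation}
SF^*=S_0C^*+\left(h^*-i\,C^\dagger G\right)\frac GD .
\label{SF}
\end{equation}
Equating this to $F$ gives $S_0C^*=C$ and
\begin{equation}
C^\dagger G=-2\,{\rm Im}\,h .
\label{master}
\end{equation}
The right side is real. The left side is independent of the basis, so it may be
summed over momentum and helicity states, and Eq.~(\ref{sine}) follows. Since
$w_f\ge0$, the sines cannot all have one sign unless they all vanish. This
proves result (1).

The constancy of the backgrounds is only a convenience. Represent the level by
a normalized, time reversal invariant state $|\psi\rangle$, and put
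$P=1-|\psi\rangle\langle\psi|$. Let $|J\rangle$ be the time reversal invariant
vector that the current creates from the vacuum. Feshbach's projection
method~\cite{REF10} gives the form (\ref{pole}) of $F$ as an identity at each
real $E$, with energy dependent coefficients, and with
\begin{align}
C^\dagger G&=2\pi\,\langle J|P\,\delta(E-PHP)\,PH|\psi\rangle,\nonumber\\
h&=\langle\psi|J\rangle+\langle\psi|HP\,(E-PHP+i0)^{-1}P|J\rangle .
\end{align}
Real functions of $PHP$ have real matrix elements between time reversal
invariant vectors. Thus Eq.~(\ref{master}) holds at every energy.

It remains to connect $\theta_f$ with the phases quoted in the literature. Take
$J$ to be the electromagnetic current, and fix the overall sign of $G$ by
${\rm Re}\,h>0$. The $e^+e^-$ amplitude is proportional to $F/(1-\Pi)$, where
$\Pi=\Pi_0+(2\alpha/3)h^2/D$ is the vacuum polarization~\cite{REF8}. With
$k=2\alpha/[3(1-\Pi_0)]$ one has identically
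\begin{equation}
\frac{F}{1-\Pi}=\frac1{1-\Pi_0}\left[C+\frac{h\,(G+A)}{D'}\right],
\qquad A=kh\,C,\qquad D'=D-kh^2 .
\label{dressed}
\end{equation}
Here $A$ is the one-photon decay amplitude and $|kh|^2=\Gamma_{ee}$. The
denominator $D'$ carries the physical mass and the total width $\Gamma$, to
which radiative transitions simply add. The phase of $G_f/A_f$, which is the
one quoted in scans, differs from $\theta_f$ by the common angle $\arg(kh)$.
We shall see below that this angle is less than $2^\circ$.

Flavor fits use a different convention. They write the $\rho\pi$ and
$K^{*0}\bar K^0$ amplitudes as $g+e$ and $g-2e$, and it is the phase of $g/e$
that is called universal~\cite{REF5}. By the OZI rule, which these fits assume,
$e$ describes the coupling of the current to a valence quark with its charge
removed. The phase of $g/e$ is therefore $\theta_f$ for the {\em singlet}
current $J_0$. Indeed the OZI rule gives $C_f^{(0)}=6\,C_f^{(\gamma)}$ for
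isoscalar states without strange quarks, and $C_f^{(0)}=-3\,C_f^{(\gamma)}$ for
$K^{*0}\bar K^0$. In the SU(3) limit the quark charges make the photon sum
cancel within each multiplet, so a universal $g/e$ does not conflict with it.
For $J_0$ there is no such cancellation. The hypothesis that $g/e$ has phase
$-90^\circ$ in all channels makes every term of Eq.~(\ref{sine}) negative, and
is excluded. The same holds for $+90^\circ$.

Result (2) follows because Eq.~(\ref{master}) turns the sum over hadrons into
the imaginary part of a single decay constant. Let $h_q$ be the coupling of the
quarkonium $Q\bar Q$ to the current $\bar q\gamma^\mu q$, and let $u$ be its
radial wave function at the origin. At leading order in NRQCD~\cite{REF11},
\begin{equation}
h_Q^2=\frac{3N_c\,u^2}{M^2},\qquad
\|G\|^2=\Gamma_{3g}=\frac{16\,d\,(\pi^2-9)}{9\pi}\,
\frac{\alpha_s^3u^2}{M^2},
\label{LO}
\end{equation}
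where $d=d^{abc}d^{abc}/(16N_c)=5/18$. The absorptive part of $h_q$ first
arises at three loops, where three gluons join the heavy quark line to a loop
of flavor $q$. These diagrams have been computed by Feng {\em et al.} for the
leptonic width. Their result (Eq.~(13) of Ref.~\cite{REF12}) is
\begin{equation}
{\rm Im}\,h_q=h_Q\,d\left(\frac{\alpha_s}{\pi}\right)^3 I_q,\qquad
I_\ell=1.285002,\qquad I_Q=0.4942127,
\label{three}
\end{equation}
for one massless flavor $\ell$ and for $q=Q$ respectively. They set $I_\ell$
aside because the light quark charges add to zero, but it is just what is
needed for $J_0$. For this current $\|C\|^2=3N_c=9$, and
$C^\dagger G=-6\,{\rm Im}\,h_\ell$. Hence
\begin{equation}
\kappa_0=-\frac{2\,{\rm Im}\,h_\ell}{\sqrt{\Gamma_{3g}}}
=-\frac92\,I_\ell\left[\frac{d\,\alpha_s^3}{\pi^5(\pi^2-9)}\right]^{1/2}
=-0.187\,\alpha_s^{3/2},
\end{equation}
which is Eq.~(\ref{cosine}). It runs from $-0.017$ to $-0.039$ as $\alpha_s$
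runs from 0.2 to 0.35. The wave function has cancelled, so the same number
applies to the light hadron decays of $\psi(2S)$ if they are of short distance
origin. Unlike result (1), this evaluation relies on factorization and local
duality, as the formula for $\Gamma_{3g}$ does. At the charm mass the
corrections may be comparable to the leading term.

The sign and normalization can be checked independently. For the photon,
Eqs.~(\ref{master}) and (\ref{dressed})--(\ref{three}) give the inclusive
interference $\delta\Gamma=2\,{\rm Re}\,A^\dagger G$ at leading order as
\begin{equation}
\frac{\delta\Gamma}{\Gamma_{3g}}
=-\frac{\alpha}{\pi}\,\frac{9N_c\,e_Q}{2\pi(\pi^2-9)}\sum_q e_q I_q .
\label{dG}
\end{equation}
Setting $N_c=1$ and keeping only $q=Q$, with unit charge, turns this into a
statement about orthopositronium. It then gives the interference of the direct
three-photon decay with the decay through one virtual photon, and its value is
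$-0.81406\,\alpha/\pi$. This agrees with the known contribution of the
annihilation graph to the one-loop decay rate, obtained by direct integration
over the three-photon phase space~\cite{REF13}.

For result (3), observe that $\kappa-Z_U$ is the normalized scalar product of
$C$ and $G$ over the states outside $U$. Equation~(\ref{bound}) is then the
Schwarz inequality. Write $Z_U=\zeta\sqrt{p_Gp_C}\,e^{i\theta_U}$, where
$\zeta\le1$ is the coherence factor of Ref.~\cite{REF14}. Because $\kappa$ is
real, we obtain a bound that does not involve its value,
\begin{equation}
\zeta\,|\sin\theta_U|\le\sqrt{\frac{(1-p_G)(1-p_C)}{p_G\,p_C}}\,.
\end{equation}
In particular, a coherent phase of $\pm90^\circ$ throughout $U$ requires
$p_G+p_C\le1$. Furthermore, let $V$ be the set of all states whose
$\sin\theta_f$ is opposite in sign to ${\rm Im}\,Z_U$. Equation~(\ref{sine})
gives $\sum_{f\in V}w_f\ge|{\rm Im}\,Z_U|$, and therefore
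$p_G(V)\,p_C(V)\ge({\rm Im}\,Z_U)^2$. Any large phase shared by the two-body
modes must thus be compensated by multibody states with the opposite sign.

For the converse, prescribe any amplitudes in $U$, the two total norms, and a
real $\kappa$, subject only to Eq.~(\ref{bound}). Two further channels suffice
to complete $C$ and $G$ with these norms and this $\kappa$, since two unit
vectors in two complex dimensions can have any scalar product of modulus at
most one. All scalar products of $C$ and $G$ are now real. The Gram--Schmidt
process therefore expresses both as real combinations of orthonormal vectors,
which we extend to an orthonormal basis $v_j$. The matrix
$S_0=\sum_jv_jv_j^T$ is symmetric and unitary and obeys $S_0v_j^*=v_j$. It
follows that $S_0G^*=G$ and $S_0C^*=C$. Choose $\Gamma_s=G^\dagger G$ and
${\rm Im}\,h=-C^\dagger G/2$. Then Eqs.~(\ref{id}) and (\ref{SF}) show that
the $S$ and $F$ of Eq.~(\ref{pole}) satisfy $SS^*=1$ and $F=SF^*$ at all real
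energies. This completes the proof of result (3).

Result (4) concerns the total hadronic cross section, which is proportional to
the squared norm of the bracket in Eq.~(\ref{dressed}). Let
$\Gamma_h=\|G+A\|^2$ be the true hadronic width, let $M$ now denote the
physical mass, and put $z=h\,C^\dagger(G+A)$. That norm is
\begin{equation}
R+\frac{|h|^2\,\tilde\Gamma_h+2(E-M)\,{\rm Re}\,z}{|D'|^2},\qquad
\tilde\Gamma_h=\Gamma_h+\Gamma\,\frac{{\rm Im}\,z}{|h|^2}.
\label{shape}
\end{equation}
A scan measures $\tilde\Gamma_h$ rather than $\Gamma_h$. KEDR~\cite{REF8}
bounded the difference by about 4\% for $\psi(2S)$, and assigned a model error
of 0.9\% for interference. They pointed out that many other determinations of
leptonic widths and branching fractions rest on the same assumptions. Now write
$h=|h|e^{i\eta}$. By Eq.~(\ref{master}), $z=-2|h|h\sin\eta+Rkh^2$, and so
\begin{equation}
\frac{\tilde\Gamma_h-\Gamma_h}{\Gamma}
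=-2\sin^2\eta+R\,|k|\sin(2\eta+\arg k).
\label{bias}
\end{equation}
The individual phases have disappeared. Since $G$ is isoscalar, only the
isoscalar part $R_0$ of $R$ enters $C^\dagger G$, and the Schwarz inequality
gives
\begin{equation}
|\sin\eta|=\frac{|C^\dagger G|}{2|h|}
\le\frac{\alpha}{3\,|1-\Pi_0|}\sqrt{\frac{R_0\,\Gamma}{\Gamma_{ee}}}\,.
\end{equation}
We take $R=2.2$, the quark model share $R_0=R/4$, $|1-\Pi_0|=0.98$ and
$|\arg k|\le0.012$. With $\Gamma_{ee}/\Gamma=0.79\%$ for $\psi(2S)$ and
$5.97\%$ for $J/\psi$~\cite{REF15}, we find $|\eta|\le0.021$ and
$|\eta|\le0.0076$. These confirm that $|\arg(kh)|<2^\circ$. Inserted in
Eq.~(\ref{bias}), they give the two bounds of result (4). Even the small
remainder is calculable, because the asymmetry ${\rm Re}\,z$ of the same line
shape determines $\eta$.

{\bf Remarks:} (a) The disagreement between G\'erard and Weyers and Rosner can
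now be settled. The premise of orthogonality is a good approximation, since
$\kappa_0$ is small. The conclusion does not follow from it. If $\kappa=0$ and
$p_G+p_C\le1$, then $|Z_U|\le\sqrt{p_Gp_C}\le\sqrt{(1-p_G)(1-p_C)}$, and by
result (3) {\em any} phases in $U$ are allowed. What is close to a right angle
is the angle between the full vectors $C$ and $G$, for which
$\arccos\kappa_0$ is $91^\circ$ to $92^\circ$. A fit of one phase to a
multibody channel is sensitive to $\zeta\cos\theta_U$, so it can return
$90^\circ$ merely because $\zeta$ is small~\cite{REF8,REF14}.

(b) Nothing was assumed in result (1) about the origin of $G$. A glueball much
broader than the quarkonium belongs to the background, and virtual $D\bar D$
loops are contained in $G$. Neither mechanism can supply a large phase common
to all channels.

(c) The second input of Ref.~\cite{REF2}, the hadronic excess, is obtained by
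subtracting the one-photon rate incoherently. The Schwarz inequality alone
would allow the omitted term $\delta\Gamma$ to reach 45\% of the gluonic width
of $J/\psi$, enough to imitate much of the 60--70\% excess quoted there. At
short distances Eq.~(\ref{dG}) gives only $-0.25\%$, for $J/\psi$ and
$\psi(2S)$ alike. A much larger interference at $\psi(2S)$ would therefore
signal a long distance isoscalar amplitude $\delta G$, with
$\|\delta G\|^2\ge(C^\dagger\delta G)^2/R_0$. A glueball gives
$C^\dagger\delta G=0$ in the SU(3) limit. The $D\bar D$ mechanism has no such
protection, because the $D_s\bar D_s$ threshold is about 200 MeV higher.

(d) It was argued in Ref.~\cite{REF2} that a glueball $X$ near $\psi(2S)$
should be sought in the unsuppressed modes, and would distort the line shape
only if degenerate with $\psi(2S)$ to within the latter's width. The suppressed
modes offer a better test. Take two states with complex masses $\mu_\psi$ and
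$\mu_X$, mixing element $m$, and decay amplitudes $g_f$ and $r_f$, and let the
photon couple only to the first. The resonant amplitude is
\begin{equation}
h\,\frac{g_f\,(E-\mu_X)+m\,r_f}{(E-\mu_\psi)(E-\mu_X)-m^2}\,.
\end{equation}
It falls as $hg_f/E$, so its two residues add up to $hg_f$. If mixing removes
the $\psi(2S)$ pole from $\rho\pi$, the whole residue appears at the $X$ pole,
whatever $m$ and the mass difference may be. This is the analogue of Rosner's
transfer of strength to $\psi(3770)$~\cite{REF16}. The 12\% rule gives
$|g_f|^2\simeq0.7$ keV. The peak cross section due to $X$ alone is then
$12\pi\Gamma_{ee}|g_f|^2/(M\Gamma_X)^2\simeq(42\ {\rm MeV}/\Gamma_X)^2$ pb.
For the width of 35 MeV considered in Ref.~\cite{REF2}, the amplitude is about
40\% of that of the 8 pb continuum~\cite{REF17}.

(e) These results do not resolve the $\rho\pi$ puzzle itself. Nor do they
exclude a phase of $90^\circ$ confined to the two-body modes, or one whose sign
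changes from multiplet to multiplet. Result (3) shows that unitarity and time
reversal alone cannot exclude a phase confined to a small share of the rate.
They do show that no general principle can make a large phase, with its sign,
the same in all channels.

Three measurements at BESIII or at a future tau/charm facility would test this
picture. (i) Equation~(\ref{shape}) holds channel by channel, so the branching
fraction seen at the $e^+e^-$ peak differs from the true one by a term
proportional to the sine of the phase~\cite{REF18}. Comparison with $J/\psi$
decays tagged in $\psi(2S)\to\pi^+\pi^-J/\psi$ would fix the signs that scans
leave ambiguous. After conversion to the singlet convention, both signs must
occur. (ii) A precise measurement of the asymmetry of the inclusive $\psi(2S)$
line shape would determine $C^\dagger G$, and could separate the two mechanisms
of remark (c). (iii) A scan of $e^+e^-\to\rho\pi$ in steps of about 10 MeV on
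both sides of $\psi(2S)$ would test the glueball of remark (d).

\end{document}
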